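\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathbf{1}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Hot}{\underline{\mathsf{Mod}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\aaa}{\mathcal{A}}

\title[A short proof of vanishing]{A short proof of the vanishing of some ``derived'' categories of curved dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller, Lowen and Nicol\'as proved that the initial curved dg algebras, and a curved deformation of the graded field, have no non-zero ``derived'' category subject to certain axioms. We obtain both results from one short argument: for each module, we write a zero map as a composite of two maps that become invertible. The argument works over any ground ring, and the only axiom it needs is that short exact sequences give triangles.
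\end{abstract}

\maketitle

\section{Introduction}

Curved dg algebras (cdg algebras) go back to Positselski's work on quadratic duality \cite{P1}, and they also arise when a dg algebra is deformed along a Hochschild cocycle \cite{KL}. Their modules have no cohomology, so a ``derived'' category has to be defined by choosing a thick subcategory of ``acyclic'' objects in the homotopy category. Keller, Lowen and Nicol\'as \cite{KLN} considered three axioms for this choice: the subcategory should contain the totalizations of short exact sequences (A1), and be closed under coproducts (A2) and under products (A3).

Their main result, announced in their abstract, has two parts. First, the initial cdg algebras $k[c]$ and $k[c]/c^n$, $n \geq 2$, have no non-zero ``derived'' category satisfying (A1)--(A3); over a field $k$, (A1) and (A2) suffice \cite[Proposition 3.2]{KLN}. Second, let $A$ be $k[u]$ or $k[u,u^{-1}]$, with $u$ in degree $2$, and let $A_u[\epsilon]$ be its first order deformation with curvature $u\epsilon$. Then no ``derived'' category of $A_u[\epsilon]$ satisfying (A1) deforms $D(A)$. If moreover $k$ is a field and $A = k[u,u^{-1}]$, then (A1) and (A2) force such a category to be zero \cite[Proposition 3.7]{KLN}.

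In this note we prove that, for every dg algebra $R$, axiom (A1) alone forces the ``derived'' categories of $R[c]$ and of $R[c]/c^n$, $n \geq 2$, to vanish (Theorem \ref{main}). The case $R = k$ gives the first part above, and the case $R = k[u,u^{-1}]$, $n = 2$, gives the second (Corollary \ref{deform}). Neither (A2), nor (A3), nor a field is needed. The proof attaches to a module $M$ a three-term module $E = (M \to M \to M)$. Both the inclusion of the last term and the projection to the first term become invertible, because a two-term module $M \to M$ is contractible. But their composite is zero.

The closest earlier work is \cite{KLN} itself. There the two parts are proved separately. In each, particular modules are shown to be acyclic by splitting an extension or a cone into direct summands. Arbitrary modules are then reached through a classification of indecomposables, or through induction on length followed by homotopy limits and colimits. Two instances of $E$ occur in those proofs (Remark \ref{compare}), and we took the idea of using three terms from there. What we add is that $E$ can be formed for an arbitrary module, and that the two maps above then finish the proof. This removes the splittings, the classifications and the limits.

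Some cases can also be approached through resolutions. Over a field, $k[c]$ falls under Positselski's theorem on algebras of finite graded homological dimension \cite[\S 3.6]{P2}, but $k[c]/c^n$ and the deformed graded field do not. For the latter over a field, he shows that the $k[\epsilon]$-free modules are contractible, so that the semiderived category vanishes (see the introduction of \cite{P3}); there, other modules are reached by infinite resolutions. In the opposite direction, Lehmann and Lowen \cite{LL} obtain non-zero categories for curved deformations by giving up (A1). Theorem \ref{main} shows that giving up (A2) and (A3) instead would not have helped.

After fixing notation in \S \ref{sechot}, we give the whole proof in \S \ref{secmain}. It relies on no result from the papers just cited. In \S \ref{seclit} we turn to the derived categories of the second kind and to the bar derived category. The vanishing of the latter is a further result of \cite{KLN}. It already has a short proof, due to Kontsevich and Positselski, which we include for completeness and do not claim to improve.

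\section{Modules over curved dg algebras}\label{sechot}

\subsection{The homotopy category}
Fix a non-zero commutative ring $k$. A \emph{cdg algebra} is a graded $k$-algebra $A$ with a derivation $d$ of degree $1$ and a \emph{curvature} $c \in A^2$ such that $dc = 0$ and $d^2 = [c,-]$. An \emph{$A$-module} is a graded left module $M$ with a map $d$ of degree $1$, the \emph{predifferential}, such that
$$d(am) = d(a)m + (-1)^{|a|}a\,dm, \qquad d^2m = cm.$$
The $A$-linear maps of degree $0$ commuting with $d$ are the morphisms of an abelian category $\Mod(A)$. Dividing by homotopy gives the triangulated category $\Hot(A)$, with the usual shifts and cones.

We use the Koszul sign rule. Thus a map $h$ of odd degree is linear if $h(am) = (-1)^{|a|}ah(m)$, and an odd shift multiplies $d$ by $-1$ and the action of $a$ by $(-1)^{|a|}$. A module is zero in $\Hot(A)$ if and only if it is \emph{contractible}, that is, $dh + hd = \id$ for some $A$-linear $h$ of degree $-1$. A \emph{strict} morphism of cdg algebras is a morphism of graded algebras that respects $d$ and $c$.

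\subsection{Adjoining a curvature}\label{adjoin}
Let $R$ be a dg $k$-algebra. Adjoin a central variable $c$ of degree $2$ with $dc = 0$, and take it as the curvature. This defines cdg algebras $R[c]$ and $R[c]/c^n$. For $R = k$ they are the \emph{initial} cdg algebras of \cite[\S 2.2]{KLN}.

Call a graded $R$-module an \emph{$R$-precomplex} if it carries a map $d$ of degree $1$ satisfying the Leibniz rule, with no condition on $d^2$. The map $d^2$ is then $R$-linear and commutes with $d$, so we may let $c$ act as $d^2$. Hence the $R[c]$-modules are exactly the $R$-precomplexes, and the $R[c]/c^n$-modules are those with $d^{2n} = 0$. An $R$-linear contraction $h$ is automatically linear for $c$, since
$$d^2h - hd^2 = d(dh+hd) - (dh+hd)d = 0.$$

\section{Vanishing of ``derived'' categories}\label{secmain}

\subsection{``Acyclic'' objects}
Following \cite[\S 3.1]{KLN}, a \emph{``derived'' category} of a cdg algebra $A$ is a Verdier quotient $D_?(A) = \Hot(A)/\aaa_?$ by a thick subcategory $\aaa_?$. The objects of $\aaa_?$, which are those that become zero in $D_?(A)$, are called \emph{acyclic}. We impose one axiom:
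\begin{enumerate}
\item[(A1)] The totalization of every short exact sequence in $\Mod(A)$ is acyclic.
\end{enumerate}
Up to shift, the totalization of $0 \to L \to M \to N \to 0$ is the cone of the canonical map $\mathsf{cone}(L \to M) \to N$. So (A1) makes $L \to M \to N$ part of a triangle in $D_?(A)$. In particular:
\begin{enumerate}
\item[(a)] an extension of acyclic modules is acyclic;
\item[(b)] a monomorphism with contractible cokernel, or an epimorphism with contractible kernel, is invertible in $D_?(A)$.
\end{enumerate}

\subsection{The vanishing theorem}

\begin{theorem}\label{main}
Let $R$ be a dg algebra, and let $A = R[c]$ or $A = R[c]/c^n$ with $n \geq 2$. Every ``derived'' category of $A$ satisfying {\rm (A1)} is zero.
\end{theorem}

\begin{proof}
Let $(M,d)$ be an $A$-module. If $A = R[c]/c^n$, the submodules $c^jM$ form a finite filtration whose subquotients are killed by $c$. By (a), we may assume in this case that $d^2 = 0$.

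Make the graded $R$-module $E = M \oplus M[-1] \oplus M[-2]$ into an $R$-precomplex by adding the $R$-linear map $(x,y,z) \mapsto (0,x,y)$ to the predifferential of the direct sum:
$$d_E(x,y,z) = (dx,\ x - dy,\ y + dz).$$
Then $d_E^2(x,y,z) = (d^2x,\ d^2y,\ x + d^2z)$. If $d^2 = 0$, this gives $d_E^4 = 0$. So in both cases $E$ is an $A$-module, by \S \ref{adjoin}. Consider the morphisms
$$M[-2] \overset{i}{\lra} E \overset{p}{\lra} M, \qquad i(z) = (0,0,z), \quad p(x,y,z) = x.$$
The cokernel of the monomorphism $i$ and the kernel of the epimorphism $p$ have the predifferentials
$$(x,y) \mapsto (dx,\ x - dy) \qquad \text{and} \qquad (y,z) \mapsto (-dy,\ y + dz).$$
Both are contracted by $h(v,w) = (w,0)$. By (b), $i$ and $p$ are invertible in $D_?(A)$, and hence so is $pi$. But $pi = 0$. Therefore $M = 0$ in $D_?(A)$.
\end{proof}

For $R = k$, this contains both assertions of \cite[Proposition 3.2]{KLN}.

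\begin{remark}
The hypothesis $n \geq 2$ is used only to ensure that $E$ is an $A$-module. It cannot be dropped, since the classical derived category of $k = k[c]/c$ satisfies (A1) and is non-zero.
\end{remark}

\subsection{Deformations}
Let $A = k[u]$ or $A = k[u,u^{-1}]$, with $u$ of degree $2$ and zero differential. Write $A_u[\epsilon]$ for the algebra $A[\epsilon]/\epsilon^2$, with $\epsilon$ of degree $0$, zero predifferential and curvature $u\epsilon$. A dg $A$-module becomes an $A_u[\epsilon]$-module when $\epsilon$ acts as zero. As in \cite[\S 3.3]{KLN}, we say that $D_?(A_u[\epsilon])$ \emph{deforms} $D(A)$ if the dg $A$-modules that are acyclic over $A_u[\epsilon]$ are exactly those with zero cohomology.

\begin{corollary}\label{deform}
\leavevmode
\begin{enumerate}
\item Every ``derived'' category of $k[u,u^{-1}]_u[\epsilon]$ satisfying {\rm (A1)} is zero.
\item For $A = k[u]$ or $A = k[u,u^{-1}]$, no ``derived'' category of $A_u[\epsilon]$ satisfying {\rm (A1)} deforms $D(A)$.
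\end{enumerate}
\end{corollary}

\begin{proof}
Put $R = k[u,u^{-1}]$. Since $u$ is invertible, $c \mapsto u\epsilon$ defines a strict isomorphism $R[c]/c^2 \cong R_u[\epsilon]$. So (1) is a case of Theorem \ref{main}.

For (2), suppose $D_?(A_u[\epsilon])$ satisfies (A1). Restriction along $A_u[\epsilon] \subseteq R_u[\epsilon]$ is exact and commutes with shifts and cones. Hence the $R_u[\epsilon]$-modules with acyclic restriction form a thick subcategory of $\Hot(R_u[\epsilon])$ satisfying (A1). By (1), it contains every module. In particular the dg $A$-module $R$, with zero differential, is acyclic over $A_u[\epsilon]$, although its cohomology is not zero.
\end{proof}

This contains both assertions of \cite[Proposition 3.7]{KLN}.

\begin{remark}\label{compare}
If $R = k$ and $M = X$ sits in degree $0$, then $E$ is the precomplex $X_3 = (X \to X \to X)$ used in the proof of \cite[Proposition 3.2]{KLN}. If $M = R = k[u,u^{-1}]$, then $E$ is the periodic module
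$$\cdots \lra k \overset{\epsilon}{\lra} k[\epsilon] \lra k \overset{\epsilon}{\lra} k[\epsilon] \lra \cdots$$
used in the proof of \cite[Proposition 3.7]{KLN}. So the two examples of that paper are the same construction over two different rings $R$.
\end{remark}

\section{Two constructions from the literature}\label{seclit}

\subsection{Derived categories of the second kind}
The absolute derived, coderived and contraderived categories of \cite[\S 3.3]{P2} all satisfy (A1) by definition. Theorem \ref{main} therefore gives the following.

\begin{corollary}
All three derived categories of the second kind vanish for $R[c]$ and for $R[c]/c^n$, $n \geq 2$, where $R$ is any dg algebra. In particular they vanish for $k[u,u^{-1}]_u[\epsilon]$, over any ground ring $k$. \qed
\end{corollary}

\subsection{The bar derived category}
Let $A$ be a unital cdg algebra. Its bar construction is the dg coalgebra $C = \bigoplus_{j \geq 0} A[1]^{\otimes j}$, with deconcatenation $\Delta$ and counit $\eta$. The bar construction of a module $M$ is the cofree graded comodule $C \otimes M$, with a codifferential $b$. We only need to know that $b^2 = 0$ and that
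$$b(1 \otimes m) = \gamma \otimes m + 1 \otimes dm,$$
where $\gamma \in A[1]$ is the curvature, up to sign. The category $D_{\mathrm{bar}}(A)$ of \cite[\S 8.2]{N} is the quotient of $\Hot(A)$ by the modules $M$ for which the dg comodule $C \otimes M$ is contractible; see \cite[\S 5.1]{KLN}.

By \cite[Corollary 5.7]{KLN}, this category vanishes when $k$ is a field and $c \neq 0$. That is a special case of the next statement, which is independent of \S \ref{secmain}. The statement and the argument are due to Kontsevich and Positselski; see \cite[Remark 7.3]{P2} and \cite[Theorem 5.4]{AC}.

\begin{proposition}
If some $k$-linear form on $A^2$ sends $c$ to $1$, then $D_{\mathrm{bar}}(A) = 0$.
\end{proposition}

\begin{proof}
Extending the form by zero and adjusting its sign, we get $\lambda\colon C \to k$ of degree $-1$ with $\lambda(\gamma) = 1$. For a module $M$, consider the comodule endomorphism
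$$h = (\id_C \otimes \lambda \otimes \id_M)(\Delta \otimes \id_M)$$
of $C \otimes M$. It satisfies $h(1 \otimes m) = 0$ and $h(\gamma \otimes m) = 1 \otimes m$. So $f = bh + hb$ is a comodule endomorphism that commutes with $b$ and is the identity on $1 \otimes M$.

Put $g = \id - f$. Like any comodule endomorphism of $C \otimes M$, it equals $(\id_C \otimes g_0)(\Delta \otimes \id_M)$, where $g_0 = (\eta \otimes \id_M)g$. Since $g_0$ vanishes on $1 \otimes M$, the map $g$ strictly lowers tensor length. Thus $f$ has the inverse $\sum_{j \geq 0} g^j$, and $hf^{-1}$ contracts $C \otimes M$.
\end{proof}

\end{document}
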